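\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Loss of compactness for symmetric Navier-Stokes flows]
{Sadovskii vortices and the loss of compactness for symmetric Navier-Stokes flows around a body in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q30, 76D05, 76B47}
\keywords{Stationary Navier-Stokes equation, Plane exterior domain, Energy quantization, Sadovskii vortex, Symmetry}

\begin{abstract}
The velocity at infinity of a stationary plane Navier-Stokes flow is not known to be preserved under weak limits. We determine how it can change, for flows with one axis of symmetry and data of any size, provided that the limit flow is not at rest at infinity. Along a subsequence, the flows split into the limit flow and finitely many rescaled copies of one kind of Euler flow, the Sadovskii vortex. The remainder tends to zero uniformly, and the vortices carry exactly the missing Dirichlet integral. The proof rests on a rigidity theorem for inviscid limits and on an estimate showing that only one sign of vorticity survives in each half of a long wake.
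\end{abstract}
\maketitle

\section{Introduction}
Consider the stationary Navier-Stokes problem in an exterior domain $\Omega\subset\mathbb R^2$:
\begin{equation}\label{NS}
\left\{
\begin{alignedat}{2}
-\Delta u+u\cdot\nabla u+\nabla p&=f&\quad&\text{in }\Omega,\\
\operatorname{div}u&=0&&\text{in }\Omega,\\
u&=u_*&&\text{on }\partial\Omega,\\
u(z)&\to\lambda e_1&&\text{as }|z|\to\infty.
\end{alignedat}\right.
\end{equation}
We take $f$ with compact support and $u_*$ with zero total flux.

Leray \cite{L} found an a priori bound for the Dirichlet integral $\int|\nabla u|^2$. In the plane this bound does not control $u$ at infinity. Every solution with finite Dirichlet integral does have a limit at infinity, by the work of Gilbarg-Weinberger \cite{GW}, Amick \cite{A} and Korobkov-Pileckas-Russo \cite{KPR}. However, when a sequence of solutions converges weakly, the limit flow may conceivably have a different velocity at infinity. This possible loss of compactness is what stops the continuation of solutions to large data. Existence for large data is open, even in the whole plane \cite{GKR}.

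The difficulty disappears in two situations. If the flow has two axes of symmetry, then $\lambda=0$ and a Hardy inequality holds. This is the setting of the existence theorem of Pileckas-Russo \cite{PR} and of the uniqueness theorem of Nakatsuka \cite{N}. The other situation is that of a Dirichlet integral small compared with $\lambda^2$; see \cite{FS,KR1,GKR}. Zhang \cite{Z} recently proved that Leray's approximations for the flow past an obstacle retain their velocity at infinity if their Dirichlet integrals stay below $8\pi\lambda^2$ in the limit. His argument shows that the large-scale limits solve the Euler equation, and that a nonconstant Euler flow needs at least this much energy. Above the threshold there are many steady Euler flows, and it is natural to ask which of them can occur.

We answer this question for flows with one axis of symmetry, with no restriction on the size of the data. If a sequence of solutions converges to a flow with nonzero velocity at infinity, then every nonconstant large-scale limit is a \emph{Sadovskii vortex} \cite{S}. This is a touching pair of eddies of constant and opposite vorticity, standing in a uniform stream. Only finitely many appear, and they account for the whole change in the velocity at infinity and in the Dirichlet integral (Theorem \ref{main}). The same vortex was proposed on formal grounds as the shape of the wake of a bluff body at large Reynolds number, by Smith \cite{Sm}, Peregrine \cite{P} and Chernyshenko \cite{Ch}. Its existence as an Euler flow was proved by Choi-Jeong-Sim \cite{CJS} and Huang-Tong \cite{HT}.

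This result does not settle the existence problem. We do not treat limit flows at rest at infinity, except under a sign condition on the vorticity (Theorem \ref{rigid}). That case is tied to Amick's question whether \eqref{NS} with zero data has only the zero solution. Nor do we construct a sequence for which a vortex actually forms.

The proof has two parts. The first is a rigidity property of inviscid limits whose vorticity has one sign in the upper half-plane. The Prandtl-Batchelor principle \cite{B} makes such a limit a union of possibly infinitely many patches of different strengths. The balance of horizontal forces centres all of them on one vertical line. This step is an infinitesimal form of continuous Steiner symmetrization, as used in \cite{CHVY,GPSY}. An inequality for the vertical force then leaves only one patch.

The second part produces the sign condition, which the data need not satisfy. In the upper half-plane we estimate the positive and negative parts of the vorticity separately, using the modulus of the stream function as a multiplier. The estimate has the sharp order $|z|^{-1}$, and it remains valid when eddies send vorticity back towards the body.

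Section 2 contains the statements. The rigidity property is proved in Section 3 and the vorticity estimate in Section 4. They are combined in Section 5.

\section{Main results}
We write $z=(x,y)$, $H=\{y>0\}$ and $A_r=\{z\in H;\ r<|z|<2r\}$. The mean of $u$ over the circle $|z|=r$ is $\bar u(r)$. The Green function of $H$ and its potentials are
\[
G(z,z')=\frac1{4\pi}\log\Big(1+\frac{4yy'}{|z-z'|^2}\Big),\qquad
Gg(z)=\int_HG(z,z')g(z')\,dz'.
\]

\begin{definition}
A \emph{symmetric $D$-solution} with viscosity $\nu>0$ in $\{|z|>\rho\}$ is a smooth solution of
\[
-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\operatorname{div}u=0
\]
with $\nabla u\in L^2$ and zero flux through the circles $|z|=r$, such that $u_1$ is even and $u_2$ is odd in $y$.
\end{definition}

Such a solution can be written as $u=(\psi_y,-\psi_x)$ with $\psi$ odd in $y$. We call $\omega=\Delta\psi$ its vorticity. It vanishes on the axis $y=0$ and satisfies
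\begin{equation}\label{vort}
\nu\Delta\omega=u\cdot\nabla\omega .
\end{equation}
By \cite{GW,KPR}, $\omega\to0$ and $u\to\lambda e_1$ uniformly at infinity for some $\lambda\in\mathbb R$. The \emph{reflection} $\psi(x,y)\mapsto-\psi(-x,y)$ preserves this class and changes the signs of $\lambda$ and $\omega$.

\begin{definition}
A \emph{Sadovskii vortex} of speed $\ell>0$ is a field $V=(\Psi_y,-\Psi_x)$ on $\mathbb R^2$, with $\Psi$ odd in $y$, such that
\[
\Psi=\ell y-\kappa\,G1_S\ \text{ in }H,\qquad S=\{z\in H;\ \Psi<0\}
\]
for some $\kappa>0$. The set $S$ is required to be a bounded domain of the form $\{0<y<h,\ |x-c|<d(y)\}$, with $d>0$, whose closure meets the axis in a segment of positive length.
\end{definition}

A Sadovskii vortex is a continuous steady Euler flow. It tends to $\ell e_1$ at infinity, and $V_1<\ell$ on the axis. We shall see that
\begin{equation}\label{gap}
\int_{\mathbb R^2}|\nabla V|^2>8\pi\ell^2,
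\end{equation}
in agreement with the energy gap of \cite{Z}.

Our main result is the following decomposition.

\begin{theorem}\label{main}
Let $u_n$ and $u$ be symmetric $D$-solutions with $\nu=1$ in $\{|z|>1\}$, with limits $\lambda_ne_1$ and $\mu e_1$ at infinity. Suppose that
\[
\sup_n\int_{|z|>1}|\nabla u_n|^2<\infty,\qquad u_n\to u\ \text{ in }C^1_{\rm loc},\qquad\mu\ne0 .
\]
After passing to a subsequence, and reflecting all the flows if necessary, there are an integer $N\ge0$, radii $R_n^1,\dots,R_n^N\to\infty$ with $R_n^{j+1}/R_n^j\to\infty$, and Sadovskii vortices $V^1,\dots,V^N$ of speeds $\ell_1,\dots,\ell_N$ with the following properties.

\noindent{\rm(i)} With $\ell_0=\mu$, we have $V^j(0)=\ell_{j-1}e_1$, $\ \ell_0<\ell_1<\dots<\ell_N$ and $\lambda_n\to\ell_N$.

\noindent{\rm(ii)} Uniformly in $|z|\ge2$,
\[
u_n(z)-u(z)-\sum_{j=1}^N\big(V^j(z/R_n^j)-V^j(0)\big)\to0 .
\]
{\rm(iii)} The Dirichlet integrals satisfy
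\[
\lim_{n\to\infty}\int_{|z|>2}|\nabla u_n|^2=\int_{|z|>2}|\nabla u|^2+\sum_{j=1}^N\int_{\mathbb R^2}|\nabla V^j|^2 .
\]
{\rm(iv)} The vorticities satisfy $|\omega_n(z)|\le C/|z|$ for $|z|\ge2$, with $C$ independent of $n$.
\end{theorem}

\begin{remark}
Nothing is assumed inside the unit disc. After scaling, the theorem therefore applies to symmetric solutions of \eqref{NS} for any body and any data, which may depend on $n$. It concerns solutions defined up to infinity. Leray's approximations on discs, whose outer boundary creates vorticity, are not covered.
\end{remark}

\begin{remark}
No symmetry in $x$ is assumed, and the Navier-Stokes wake has none. The fore-and-aft symmetry of each eddy is part of the conclusion.
\end{remark}

The vortices are identified by the next theorem. It allows the Reynolds number of the body to tend to infinity. Under the stated bounds and sign condition, it confirms the shape of the large eddy predicted in \cite{Sm,P,Ch}.

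\begin{theorem}\label{rigid}
Let $U_n$ be symmetric $D$-solutions with viscosities $\nu_n\to0$ in $\{|z|>\varepsilon_n\}$, where $\varepsilon_n\to0$. Suppose that $\|U_n\|_\infty+\|\nabla U_n\|_2$ is bounded and that $U_n\to V$ in $L^2_{\rm loc}(\mathbb R^2\setminus\{0\})$. If the vorticity of $V$ is nonnegative in $H$, then $V$ is either constant or a Sadovskii vortex.
\end{theorem}

Let $\mathfrak s\ge8\pi$ be the infimum of $\ell^{-2}\int|\nabla V|^2$ over all Sadovskii vortices. Theorem \ref{main} has the following consequence.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, suppose that $\lambda_n\to\lambda$ and $\int_{|z|>2}(|\nabla u_n|^2-|\nabla u|^2)\to\delta$. Then $\lambda\ne0$, and one of the following holds:

\noindent{\rm(a)} $\mu=\lambda$, $\delta=0$ and $u_n\to u$ uniformly in $|z|\ge2$;

\noindent{\rm(b)} $\mu/\lambda<1$ and $\delta\ge\mathfrak s\lambda^2$.
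\end{corollary}

Indeed, these are the cases $N=0$ and $N\ge1$. By (i), the same case occurs for every subsequence.

\section{Rigidity property}
This section contains the proof of Theorem \ref{rigid}. We use two known estimates.

\begin{lemma}[\cite{GKR,KR2}]\label{basic}
There is an absolute constant $C$ with the following properties.

\noindent{\rm(i)} If $u$ solves the unforced equation, with any $\nu>0$, in a disc $B$ centred at $z$, then $u(z)$ differs from the mean of $u$ over $B$ by at most $C\|\nabla u\|_{L^2(B)}$.

\noindent{\rm(ii)} If $u$ solves it with $\nu=1$ in $A=\{r_1\le|z|\le r_2\}$, and $m=\max_i|\bar u(r_i)|>0$, then
\[
|\bar u(r_1)-\bar u(r_2)|\le C\Big(1+\frac1{r_1m}\Big)\|\nabla u\|_{L^2(A)} .
\]
\end{lemma}

Part (i) comes from \cite[Corollary 4]{KR2}, in the form given in \cite[Theorem 2.1]{Z}. Part (ii) is the first basic estimate of \cite{GKR}.

Let $\Psi_n,\omega_n$ be the stream function and vorticity of $U_n$, and let $\Psi,\omega$ be those of $V$. Integration along circular arcs from the axis gives $|\Psi_n|\le C|y|$. The functions $\Psi_n$ converge locally uniformly to the Lipschitz function $\Psi$. Since a point has zero capacity, $\nabla V\in L^2(\mathbb R^2)$ and $\Delta\Psi=\omega$ in the whole plane.

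The first lemma is a form of the Prandtl-Batchelor principle. It needs no sign condition.

\begin{lemma}\label{PB}
In $O=\{z\in H;\ \Psi\ne0\}$, the function $\omega$ is locally constant and $\omega_n\to\omega$ locally uniformly.
\end{lemma}

\begin{proof}
Let $\chi$ be a bounded Lipschitz function vanishing near $0$. For large $n$, $\chi(\Psi_n)$ vanishes near $|z|=\varepsilon_n$. Multiply \eqref{vort} by $\chi(\Psi_n)^2(|\omega_n|-s)_+\operatorname{sgn}\omega_n$, which has compact support for $s>0$. The convective term integrates to zero. Letting $s\to0$, we obtain
\[
\int\chi(\Psi_n)^2|\nabla\omega_n|^2\le4\int\chi'(\Psi_n)^2|U_n|^2\omega_n^2\le C .
\]
Thus $\chi(\Psi)\omega\in H^1(\mathbb R^2)$, and $\omega_n$ is bounded in $H^1_{\rm loc}(O)$. The Courant-Lebesgue lemma and the maximum and minimum principles for \eqref{vort} show that the $\omega_n$ are locally equicontinuous in $O$. This gives the convergence. It also gives $V\cdot\nabla\omega=0$ in $O$ and $\Psi\in W^{2,q}_{\rm loc}(O)$ for all finite $q$.

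Near a point of $O$ where $\nabla\Psi\ne0$ we therefore have $\omega=g(\Psi)$ with $g\in H^1$. Suppose that $g\ne0$ there. By the Morse-Sard theorem for $W^{2,q}$ functions, $q>2$ \cite{dP}, almost every level $c$ is regular. The corresponding streamline is then a $C^1$ curve, closed or unbounded, on which $\omega=g(c)$.

It cannot be unbounded. Indeed, a continuous $H^1(\mathbb R^2)$ function cannot take a fixed nonzero value on every large circle. So the streamline is closed, and $\omega_n\to g(c)$ uniformly on it. By the maximum principle the same is true in the region it encloses. Hence $g$ is constant on one side of $c$, and $g'=0$ almost everywhere.

Finally, $\omega=\Delta\Psi=0$ almost everywhere on $\{\nabla\Psi=0\}$, and $\nabla\omega=0$ almost everywhere on $\{\omega=0\}$. So $\nabla\omega=0$ almost everywhere in $O$.
\end{proof}

If $\omega=0$, then $V$ is bounded and harmonic, hence constant. In the next three lemmas we assume that $\omega\ge0$ in $H$ and $\omega\not\equiv0$.

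\begin{lemma}\label{patch}
We have $\Psi=\ell y-\phi$ with $\phi=G\omega$ and $\ell>0$. The set $S=\{z\in H;\ \Psi<0\}$ is bounded. If $S_k$ are its components, then $\omega=\sum_k\kappa_k1_{S_k}$ in $H$ with $\kappa_k>0$.
\end{lemma}

\begin{proof}
Apply the Riesz decomposition to the nonnegative superharmonic function $Cy-\Psi$. Its harmonic part lies between $0$ and $2Cy$, so it is a multiple of $y$. Thus $\Psi=\ell y-\phi$. If $\ell\le0$, then $O=H$, and Lemma \ref{PB} makes $\omega\in L^2$ constant, hence zero. So $\ell>0$.

Along a subsequence, $|\nabla U_n|^2dz$ converges weakly to a finite measure. Lemma \ref{basic}(i) on the discs of radius $|z|/2$ and the Poincar\'e inequality show that the essential oscillation of $V$ on $\{r<|z|<2r\}$ tends to zero as $r\to\infty$. By symmetry, $\Psi=(m(r)+o(1))y$ on $A_r$ for some numbers $m(r)$. On the other hand,
\[
\frac2{\pi r}\int_0^\pi\phi(re^{i\theta})\sin\theta\,d\theta
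=\frac1\pi\int_H\frac{y\,\omega(z)}{\max(r,|z|)^2}\,dz\to0 .
\]
Hence $m(r)\to\ell$, and $\Psi>0$ in $H$ outside a disc.

As $\Psi$ is subharmonic, $\{\Psi>0\}\cap H$ has no bounded component. It is therefore connected and has infinite area, and $\omega=0$ there by Lemma \ref{PB}. Also $\omega=0$ almost everywhere on $\{\Psi=0\}$. On $S_k$ the vorticity is a constant, which is nonzero because $\Psi$ has an interior minimum there.
\end{proof}

\begin{lemma}\label{steiner}
There is $c\in\mathbb R$ such that, for every $y>0$, $\phi(x,y)$ is a strictly decreasing function of $|x-c|$.
\end{lemma}

\begin{proof}
For $z\in S$ let $I(z)$ be the maximal horizontal segment of $S$ through $z$, and let $c(z)$ be the abscissa of its midpoint. On $I(z)$ the vorticity is constant, and $\phi=\ell y$ at both ends. So $\int_{I(z)}\omega\phi_x\,dx=0$.

The kernel $\partial_xG(z,z')$ is antisymmetric. It is absolutely integrable against $\omega(z)\omega(z')$, because $\omega\in L^2$ has compact support. For any $x_0$ it follows that
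\begin{equation}\label{force}
0=\int_{c(z)<x_0}\omega\phi_x\,dz
=\iint_{c(z)<x_0\le c(z')}\partial_xG(z,z')\,\omega(z)\omega(z')\,dz\,dz' .
\end{equation}

Take two segments $I,I'$ at heights $y\ne y'$, with midpoints $c<c'$. Then
\[
\int_I\int_{I'}\partial_xG\,dx'dx=k'(c-c'),\qquad k=1_{I-c}*1_{I'-c'}*\gamma,
\]
where $\gamma(s)=G((s,y),(0,y'))$. The function $\gamma$ is even with $\gamma'>0$ on $(-\infty,0)$. The convolution of the two indicators is even, nondecreasing on $(-\infty,0)$ and not constant. Hence $k'(c-c')>0$.

By \eqref{force}, one of the sets $\{c(z)<x_0\}$, $\{c(z)\ge x_0\}$ is null for each $x_0$. So $c(z)$ equals a constant $c$ almost everywhere on $S$. For almost every $y$, the function $\omega(\cdot,y)$ is then a nonnegative multiple of the indicator of an interval centred at $c$. The assertion follows from $\phi=G\omega$.
\end{proof}

The patches could still be stacked on top of one another. The next lemma excludes this.

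\begin{lemma}\label{stack}
If $y_0>0$ and $\Psi\ge0$ on the line $y=y_0$, then $S$ has no point above this line.
\end{lemma}

\begin{proof}
Each $S_k$ lies on one side of the line, and $\int_{S_k}\Psi_y=0$. Integrate the identity
\[
\omega\Psi_y=\partial_x(\Psi_x\Psi_y)+\tfrac12\partial_y(\Psi_y^2-\Psi_x^2-\ell^2)
\]
over $\{y>y_0\}$. Since $\nabla\phi=O(|z|^{-2})$, we obtain
\begin{equation}\label{line}
\int_{\mathbb R}(\ell^2+\Psi_x^2-\Psi_y^2)(x,y_0)\,dx=0 .
\end{equation}
Derivatives on the line are understood as traces of $H^1_{\rm loc}$ functions.

Let $\tilde\phi$ be the Poisson extension of $\phi(\cdot,y_0)$ to $\{y>y_0\}$, and put $q=-\tilde\phi_y(\cdot,y_0)$. Then $\phi-\tilde\phi$ is the Green potential of $\omega$ in that half-plane. If $S$ has points there, then on the line
\begin{equation}\label{upper}
\ell+q-\Psi_y=\frac1\pi\int_{y'>y_0}\frac{(y'-y_0)\,\omega(z')}{|z'-(x,y_0)|^2}\,dz'>0 .
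\end{equation}
This formula also shows that $q\in L^1$. The Fourier transform of $q$ is $|\xi|$ times that of $\phi(\cdot,y_0)\in L^1$. So $\int q=0$ and $\int q^2=\int\Psi_x^2$, and \eqref{line} becomes
\begin{equation}\label{product}
\int_{\mathbb R}(\ell+q-\Psi_y)(\ell+q+\Psi_y)\,dx=0 .
\end{equation}

The hypothesis gives $\tilde\phi\le\ell y_0$. The function $\ell y_0-\tilde\phi(x,2y_0-y)$ is therefore harmonic and nonnegative in the strip $0<y<y_0$, and it equals $\Psi$ on the upper edge. It dominates the bounded subharmonic function $\Psi$ in the strip. Comparing normal derivatives on $y=y_0$ gives $\Psi_y\ge-q$. Together with \eqref{upper}, this makes both factors in \eqref{product} positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid} and of \eqref{gap}]
By Lemma \ref{steiner}, the section of $S$ at height $y$ is an interval centred at $c$ if $\Psi(c,y)<0$, and it is empty otherwise. By Lemma \ref{stack}, the heights with nonempty section form an interval $(0,h)$. So $S$ is connected and $\omega=\kappa1_S$.

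Identity \eqref{line} also holds for $y_0=0$, where it reads $\int(\ell^2-V_1^2)\,dx=0$. As $V_1<\ell$ on the axis, there is $x_*$ with $V_1(x_*,0)<-\ell$. In particular $S$ stands on a segment of the axis, and $V$ is a Sadovskii vortex.

Such a point $x_*$ exists, for the same reason, for every Sadovskii vortex. Hence
\[
2\ell<\frac\kappa\pi\int_S\frac{y\,dz}{|z-(x_*,0)|^2}\le\kappa\sqrt{|S|/\pi},
\]
since among sets of given area the integral is largest for the disc tangent to the axis at $x_*$. Thus $\int|\nabla V|^2=2\kappa^2|S|>8\pi\ell^2$.
\end{proof}

\section{Vorticity estimate}
In this section $u$ is a symmetric $D$-solution with $\nu=1$ in a neighbourhood of $\{|z|\ge a_0\}$, where $a_0\ge1$. All integrals are taken over subsets of $H\cap\{|z|>a_0\}$. We assume that
\begin{equation}\label{hyp}
|u|\le\Lambda,\qquad\int\omega^2\le\Lambda^2,\qquad
|u-\ell e_1|\le\frac{|\ell|}{10}\quad\text{for }a\le|z|\le R,
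\end{equation}
where $|\ell|\ge\Lambda^{-1}$ and $2a_0\le a<R$. The region $a\le|z|\le R$ is called the \emph{neck}. There may be eddies both inside and outside it. The constants $c,C$ depend only on $\Lambda$.

By reflection we may take $\ell>0$ in the proofs. Then $|\psi|\le Cy$ everywhere, and in the neck $\psi\ge\ell y/2$ and $\psi_y\ge9\ell/10$.

Put $L=\Delta-u\cdot\nabla$ and $L^*=\Delta+u\cdot\nabla$. The distribution $\Delta|\psi|$ is the sum of $\omega\operatorname{sgn}\psi$ and a nonnegative measure on $\{\psi=0\}$. Let $\tau$ be its total variation in the open half-plane $H$. Testing with a cutoff function gives the first of the relations
\begin{equation}\label{tau}
\tau(A_r)\le Cr\quad(r\ge2a_0),\qquad d\tau=|\omega|\,dz\quad\text{in the neck}.
\end{equation}
For $w\ge0$ set
\[
\Pi(w)=\frac1{a_0}\int_{A_{a_0}}(1+y)w\,dz+\int w\,d\tau .
\]
We call a Lipschitz function $w$ \emph{admissible with error $E$} if $0\le w\le|\omega|$, $w=0$ for $|z|\ge R$, and $Lw$ is a Radon measure with $\int|\psi|\,d(Lw)^-\le E$. Here $w$ is extended evenly across the axis. Since both $w$ and $\psi$ vanish on the axis, it contributes nothing to the integrations by parts below.

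Fix a sign, put $\vartheta=\pm\omega$, and let
\[
W(r)=\sup\{\vartheta_+(z);\ z\in H,\ |z|\ge r\} .
\]
By the maximum principle this supremum is attained on $|z|=r$. The aim of the section is the following estimate.

\begin{proposition}\label{neck}
There is $K_0=K_0(\Lambda)$ with the following property. Suppose that $R\ge K_0\max(a,a_0^2)$ and that $rW(r)\le RW(R)$ for $a\le r\le R$. Then there is an admissible $w\le\vartheta_+$, with error at most $RW(R)$, such that
\[
RW(R)\le C\big(\Pi(w)+R^{-1/2}\big).
\]
\end{proposition}

We first bound the moments of an admissible function.

\begin{lemma}\label{moment}
Let $w$ be admissible with error $E$, and put $M=\Pi(w)+E$. Then
\begin{equation}\label{ma}
\int_{|z|>2a_0}|\psi|\,d|Lw|\le CM .
\end{equation}
If $I$ is an interval with $|I|\ge1$, and $d$ is its distance from $[-a,a]$, then
\begin{equation}\label{mb}
\int_{x\in I,\ |z|>a}yw\,dz\le C\big(|I|M+|I|^{1/2}+a^2e^{-cd}\big).
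\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard radial cutoff, equal to $0$ near $|z|=a_0$ and to $1$ for $|z|\ge2a_0$. Since $u\cdot\nabla\psi=0$,
\[
\int\zeta|\psi|\,d(Lw)=\int wL^*(\zeta|\psi|)\le C\Pi(w),
\]
and \eqref{ma} follows.

Next let $\varrho(x)=\exp(-\ell\operatorname{dist}(x,I)/4)$ and $\xi(x)=\int_x^\infty\varrho$, so that $\xi\le C|I|$. Then
\[
L^*(|\psi|\xi)=\xi\Delta|\psi|-|\psi|(u_1\varrho+\varrho')-2\varrho\,\partial_x|\psi| .
\]
The sum of the last two terms is at most $\varrho(C-cy)$ in the neck, and at most $C\varrho(1+y)$ for $|z|<a$. Testing $Lw$ with $\zeta|\psi|\xi$ gives
\[
\int_{|z|>a}\varrho yw\le C|I|M+C\int_{y<C}\varrho w+C\int_{|z|<a}\varrho(1+y)w .
\]
The last two integrals are estimated by the Cauchy-Schwarz inequality and $\|w\|_2\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{neck}]
Let $t=W(R)$, which we may assume positive. Put
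\[
Y=c_1\sqrt R,\qquad Y_1=Y/8,\qquad X=c_2R .
\]
We choose first $c_1$ and then $c_2\le1/16$ small, and finally $K_0$ large. In particular $a$ and $2Y/\ell$ are less than $X/4$, and $|\psi|<Y_1/2$ for $|z|\le2a_0$.

\emph{Step 1: the function $w$.} Let $g(s)=2s-s^2$ for $0\le s\le1$ and $g(s)=1$ for $s\ge1$. Let $k(s)=16(|s|-\frac14)_+^2$. For $|z|\le R$ set
\[
h_0=g(|\psi|/Y)+k(x/R),\qquad h=\min(1,h_0),\qquad B=\{h_0<1\}.
\]
On $B$ we have $|\psi|<Y$ and $|x|<R/2$. So $|B|\le C(a^2+R^{3/2})$, and $h=1$ near $|z|=R$. We extend $h$ by $1$. On $B$,
\[
Lh_0=Y^{-1}g'\,\Delta|\psi|-2Y^{-2}|u|^2+L\big(k(x/R)\big).
\]
The last term is $O(1/R)$ and is supported in the neck, where $|u|\ge\ell/2$. For small $c_1$ the middle term absorbs it. Kato's inequality then gives $|\psi|Lh\le2|\omega|1_B$.

Define $w=(\vartheta-th)_+$. By Kato's inequality again, all the functions $w_s=(w-s)_+$, $s\ge0$, are admissible with error
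\begin{equation}\label{error}
E=Ct(a+R^{3/4})\le CK_0^{-1/4}tR .
\end{equation}
Let $M=\Pi(w)+E$ and $v=\min(w,t/2)$. We have $v=w-w_{t/2}$ and
\[
\int_0^{t/2}Lw_s\,ds=|\nabla v|^2+vLw .
\]
So \eqref{ma} yields
\begin{equation}\label{v}
\int_{|z|>2a_0}|\psi|\,d|Lv|\le CM,\qquad\int_{|z|>2a_0}|\psi||\nabla v|^2\le CtM .
\end{equation}

By the maximum principle there is a simple polygonal arc $\Gamma$ in the half annulus $H\cap\{a_0\le|z|\le R\}$, running from the inner to the outer circle, on which $\vartheta>9t/10$. Where $|\psi|\le Y_1$ and $|x|\le X$ we have $h\le1/4$. Therefore
\begin{equation}\label{flat}
v=t/2\quad\text{near every point of }\Gamma\cap\{|\psi|\le Y_1,\ |x|\le X\}.
\end{equation}
Let $Q$ be the component of $\{z\in H;\ \psi>Y_1,\ |x|<X,\ a_0<|z|<R\}$ that contains the part of this set with $y>X$. The arc $\Gamma$ must meet $Q$ or $\{|x|=X\}$. We distinguish two cases according to which it meets first.

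\emph{Step 2: $\Gamma$ meets $Q$ first.} Continue it inside $Q$ to the point $(0,R)$. This gives a cross-cut of the half annulus lying in $\{|x|<X\}$. Let $\tilde v=t/2-v$ to the left of the cut and $\tilde v=0$ to the right.

Take a cutoff $0\le\chi\le1$, supported in $(Y_1/2,Y_1)$, with $\int\chi\ge Y_1/4$ and $|\chi^{(i)}|\le CY^{-i}$. By \eqref{flat}, $\tilde v$ vanishes near the cut on the support of $\chi(\psi)$. Let $\xi(x)$ be a standard cutoff increasing from $0$ to $1$ on $(-2X,-X)$. Then \eqref{v} gives
\[
\int\tilde v\,\chi(\psi)u_1\xi'+\int\tilde v\,\Delta\big(\chi(\psi)\xi\big)
=\int\chi(\psi)\xi\,d(L\tilde v)\le CM/Y .
\]
All the integrands are supported in $\{|z|<3X\}$.

Since $u_1=\psi_y$, we have $\int\chi(\psi)u_1\xi'=\int\chi$. By \eqref{mb} with $I=(-2X,-X)$, the first integral is at least
\[
tY_1/8-C(M+X^{-1/2})/Y .
\]
For the second integral, note that $\int_{|z|<3X}|\omega|\le CX$. Testing $\Delta\psi=\omega$ with a truncation of $\psi$ then gives
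\[
\int_{Y_1/2<\psi<Y_1,\ |z|<3X}|\nabla\psi|^2\le CXY .
\]
So the second integral has modulus at most $Ct(X/Y+1)$, with $C$ independent of $c_2$. Altogether,
\[
tY^2\le C(M+X^{-1/2})+Ct(X+Y).
\]
For small $c_2$ and large $K_0$ the last term is absorbed, and
\begin{equation}\label{goal}
tR\le C(M+R^{-1/2}).
\end{equation}

\emph{Step 3: $\Gamma$ meets $\{|x|=X\}$ first.} Let $I$ be $(X/2,X)$ or $(-X,-X/2)$, according to the side it reaches. Over each $x\in I$ there is a point $(x,y_x)\in\Gamma\setminus Q$. Since $\psi_y>0$ in the neck, $\psi\le Y_1$ at this point. So $y_x\le CY$ and $v(x,y_x)=t/2$.

The hypothesis on $W$ gives $\vartheta\le Ct$ for $|z|\ge X/4$. Apply the Caccioppoli inequality to $\vartheta_+$ with a cutoff $\varphi=\chi_1(\psi)\xi_1(x)$ in the neck. We take $\varphi=1$ for $x\in I$, $\psi\le Y_1$, with support in $\{X/4<|x|<2X,\ \psi<Y\}$. Then $|\nabla\varphi|^2+|u\cdot\nabla\varphi|\le C/R$, and we get
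\[
\int_I\int_0^{y_x}|\nabla\vartheta_+|^2\,dy\,dx\le Ct^2Y .
\]
The inner integral is at least $ct^2/y_x$, because $\vartheta$ vanishes on the axis. Hence $y_x\ge cY$ on at least half of $I$. For such $x$ the one-dimensional Sobolev inequality gives
\[
t^2\le C\int_{y_x}^{2y_x}y\,\big(v_y^2+Y^{-2}v^2\big)\,dy .
\]
Integrate in $x$, and use $v^2\le tw$, \eqref{v} and \eqref{mb}. This gives \eqref{goal} again.

In both cases, \eqref{error} allows us to absorb $E$ in \eqref{goal} when $K_0$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}
We need the classical description of the vorticity in a wake, due to Babenko \cite{Bb} and Clark \cite{Cl}. It applies to solutions with finite Dirichlet integral and nonzero limit by Sazonov \cite{Sz}; see also \cite[Section XII.8]{G}.

\begin{lemma}[\cite{Bb,Cl,Sz}]\label{wake}
Let $u$ be a symmetric $D$-solution with $\nu=1$ and limit $e_1$. There are $\alpha\in\mathbb R$ and $\beta>0$ such that, as $r=|z|\to\infty$,
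\[
\omega=\alpha\,y\,r^{-3/2}e^{-(r-x)/2}+o(r^{-1})\,e^{-\beta(r-x)} .
\]
\end{lemma}

Any nonzero limit reduces to $e_1$ by scaling and reflection.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, the $u_n$ are uniformly bounded in $|z|\ge2$.

Reflect the flows, if necessary, so that the leading term of the vorticity $\omega$ of $u$ is nonnegative in $H$. The number $\mu$ may then have either sign. Let $\omega^\pm$ denote the positive and negative parts of $\omega$. By Lemma \ref{wake}, the quantity
\[
r\sup_{A_r}\omega^\pm+\frac1r\int_{A_r}(1+y)\omega^\pm
\]
is bounded for the upper sign and tends to zero for the lower sign.

Choose $\rho_n\to\infty$ so slowly that
\begin{equation}\label{close}
|u_n-u|+|\omega_n-\omega|\le\rho_n^{-10}\quad\text{for }2\le|z|\le\rho_n^4 .
\end{equation}
We apply Section 4 to $u_n$ with $a_0=\rho_n$. Let $W_n^\pm$ be the function $W$ associated with $\pm\omega_n$, and put $P_n^\pm(r)=\Pi(\omega_n^\pm1_{|z|<r})$. We pass to subsequences freely.

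By induction we construct radii $R_n^j$ and fields $V^j$ with the following two properties. First, $u_n(R_n^j\,\cdot)\to V^j$ locally uniformly away from the origin, and $V^j$ tends to $\ell_je_1\ne0$ at infinity. Second,
\begin{equation}\label{ind}
R_n^jW_n^+(R_n^j)+P_n^+(R_n^j)=O(1),\qquad
R_n^jW_n^-(R_n^j)+P_n^-(R_n^j)=o(1).
\end{equation}
For $j=0$ take $R_n^0=\rho_n^3$ and $V^0=\mu e_1$. Then \eqref{ind} follows from \eqref{close}, because $d\tau=|\omega_n|\,dz$ on $\rho_n\le|z|\le\rho_n^3$.

Suppose that $R_n^j$ and $V^j$ have been constructed. By \eqref{tau} and the monotonicity of $W_n^\pm$, \eqref{ind} remains true when $R_n^j$ is multiplied by any fixed $K\ge1$. Choose $K$ so that $|V^j-\ell_je_1|\le|\ell_j|/20$ for $|z|\ge K$, and put $a=KR_n^j$. Let $b=b_n\in(a,\infty]$ be the supremum of the radii $r$ such that
\[
|u_n-\ell_je_1|\le|\ell_j|/10\quad\text{for }a\le|z|\le r .
\]
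Then $b/a\to\infty$, and \eqref{hyp} holds for each finite $R\in(a,b]$. The constants below may depend on $j$, but not on $n$.

\emph{Step 1: the vorticity in the neck is $O(|z|^{-1})$.} Fix a finite $b'\le b$, and let $R$ maximize $rW_n^\pm(r)$ on $[a,b']$. If $R\le K_0a$, the maximum is bounded by \eqref{ind}. Otherwise Proposition \ref{neck} applies, since $a\ge a_0^2$, and $\Pi(w)\le P_n^\pm(a)+\Lambda^2$. Therefore
\begin{equation}\label{sup}
rW_n^\pm(r)\le C\quad\text{for }a\le r\le b .
\end{equation}

\emph{Step 2: the neck carries no energy.} Let $w$ be admissible for some $R\le b$, with $\Pi(w)+E\le C$. For $a\le r\le R$, \eqref{mb} gives $\int_{A_r}yw\le C(r+a^2)$. Split $A_r$ at the height $\sqrt r+a$, and use \eqref{sup} below that height. This yields
\begin{equation}\label{thin}
\int_{A_r}w\le C(\sqrt r+a).
\end{equation}
Apply this to $w=(\pm\omega_n-W_n^\pm(b'))_+$, which is admissible with zero error, and let $b'\to b$. We obtain
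\begin{equation}\label{sum}
\int_{A_r}\Big(\omega_n^2+\frac{|\omega_n|}{|z|}\Big)\le C\Big(\frac1{\sqrt r}+\frac ar+\frac rb\Big)
\quad\text{for }a\le r<b .
\end{equation}
The right-hand side is summable over dyadic $r$.

The circle means satisfy
\[
\bar u_n'(r)=\frac{e_1}\pi\int_0^\pi\omega_n(re^{i\theta})\sin\theta\,d\theta .
\]
Consequently, for every fixed $T\ge1$,
\begin{equation}\label{drift}
\limsup_{n\to\infty}\Big(\int_{Ta<|z|<b/T}\omega_n^2+\operatorname*{osc}_{Ta<r<b/T}\bar u_n(r)\Big)\le\frac CT .
\end{equation}

\emph{Step 3: the negative vorticity disappears.} We claim that
\begin{equation}\label{neg}
\sup_{a\le r<b}rW_n^-(r)\to0 .
\end{equation}
Suppose not. Along a subsequence there are then maximizers $R$, as in Step 1, with $RW_n^-(R)\ge\eta>0$. By \eqref{ind}, $R/a\to\infty$.

The function $w\le\omega_n^-$ of Proposition \ref{neck} has bounded $\Pi(w)$ and bounded error, so it satisfies \eqref{thin}. With \eqref{sup} we find, for each fixed $T$,
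\[
\Pi(w)\le P_n^-(Ta)+\int_{|z|>Ta}w|\omega_n|\le o(1)+C/T .
\]
The proposition now gives $\eta\le C/T$ for every $T$, a contradiction.

\emph{Step 4: the next vortex.} If $b_n=\infty$ for infinitely many $n$, we stop and put $N=j$. In that case \eqref{drift} gives $\lambda_n\to\ell_j$.

Otherwise put $R_n^{j+1}=b_n$ and $U_n=u_n(b_n\,\cdot)$. These are symmetric $D$-solutions with viscosity $1/b_n$, bounded velocity and bounded Dirichlet integral. By \eqref{sup}, their vorticities are at most $C\max(1,|z|^{-1})$ in modulus for $|z|\ge a/b$. So a subsequence converges, locally uniformly away from the origin, to a field $V^{j+1}$.

By \eqref{neg}, the vorticity of $V^{j+1}$ is nonnegative in $H$. Theorem \ref{rigid} shows that $V^{j+1}$ is constant or a Sadovskii vortex. In particular it is continuous, and \eqref{drift} gives $V^{j+1}(0)=\ell_je_1$. By the definition of $b$, there is a point of the unit circle at which $|V^{j+1}-\ell_je_1|=|\ell_j|/10$. Hence $V^{j+1}$ is a Sadovskii vortex, and its speed satisfies $\ell_{j+1}>\max(0,\ell_j)$.

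Property \eqref{ind} for $j+1$ follows from \eqref{sup}, \eqref{sum}, \eqref{neg} and the inequality
\[
P_n^\pm(b)\le P_n^\pm(a)+\sup_{a\le r\le b}rW_n^\pm(r)\int_{a<|z|<b}\frac{|\omega_n|}{|z|} .
\]

\emph{Step 5: conclusion.} The vortices live on separated scales, and by \eqref{gap} each has Dirichlet integral greater than $8\pi\ell_1^2$. So the induction stops after finitely many steps. This proves (i). Assertion (iv) follows from \eqref{close}, \eqref{ind} and \eqref{sup}.

The stream function of a Sadovskii vortex has at most two zeros on each horizontal line in $H$. By Lemma \ref{PB} and (iv), the vorticities rescaled by $R_n^j$ therefore converge almost everywhere and in $L^2_{\rm loc}(\mathbb R^2\setminus\{0\})$. Together with \eqref{close} and \eqref{drift}, this gives (iii) with vorticities in place of gradients. The integrals of $|\nabla u_n|^2$ and $\omega_n^2$ over $|z|>2$ differ by a boundary term on $|z|=2$, which converges to the corresponding term for $u$. For $V^j$ the two integrals over $\mathbb R^2$ coincide. Thus (iii) holds.

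It suffices to check (ii) along points $z_n$ with $|z_n|\to\infty$ for which every ratio $|z_n|/R_n^j$ converges in $[0,\infty]$. If $|z_n|\le\rho_n^4$, use \eqref{close}. If $|z_n|$ is comparable to some $R_n^j$, use the locally uniform convergence to $V^j$.

In the remaining case, $z_n$ lies in the neck following some $R_n^j$, with $|z_n|/a\to\infty$ and $|z_n|/b\to0$. By (iv), a subsequence of $u_n(|z_n|\,\cdot)$ converges locally uniformly away from the origin. By \eqref{drift} the limit is a bounded harmonic field with circle means $\ell_je_1$, so it equals $\ell_je_1$. By (i), the sum of the other terms in (ii) tends to $-\ell_je_1$ at $z_n$. This proves (ii).
\end{proof}

\end{document}
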